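\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Neck pinches by the maximum principle]{Neck pinches by the maximum principle: a short proof of the Lotay--Oliveira decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotay and Oliveira showed that, in a Gibbons--Hawking gravitational instanton, the mean curvature flow of a compact, almost calibrated, circle-invariant Lagrangian can be continued through finitely many neck pinches and converges to a chain of special Lagrangian spheres. We give a short proof of this theorem from the classical theory of scalar parabolic equations. The main step is a maximum principle argument showing that the Lagrangian angle is continuous at a singular point. We need neither the classification of ancient solutions nor the uniqueness theorem for tangent flows on which the original proof depends.
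\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

The conjectures of Thomas \cite{Thomas} and Thomas--Yau \cite{ThomasYau} relate stability of a Lagrangian in a Calabi--Yau manifold to the existence of a special Lagrangian representative and to the convergence of Lagrangian mean curvature flow. Neves \cite{Neves13} showed that finite time singularities cannot be avoided in general. Joyce \cite{Joyce} proposed that the flow should be continued through them, and that it should break an unstable Lagrangian into special Lagrangian pieces.

Lotay and Oliveira carried this out for circle-invariant Lagrangians in Gibbons--Hawking spaces, first in the stable case \cite{LO24} and then in general \cite{LO25}. Their proof rests on two substantial theorems. The classification of ancient solutions by Lambert--Lotay--Schulze \cite{LLS} is used to locate the singularities and identify their blow-ups. The uniqueness of tangent flows due to Lotay--Schulze--Sz\'ekelyhidi \cite{LSS} is used to show that the neck is unique and that the flow can be restarted. The long-time behaviour is then obtained with the help of families of convex barrier curves.

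For equivariant flows in flat space, the blow-ups were determined by Wood \cite{Wood} and Madnick--Wood \cite{MW}, building on the structure theory of Neves \cite{Neves07}. Finer properties of neck pinches have recently been studied in \cite{Szekelyhidi,LO26}, and Lee--Tsai \cite{LT} have analysed the infinite time singularities which occur in \cite{LO25}. The purpose of this article is to prove the main theorem of \cite{LO25} directly.

\subsection{Main result}

A \emph{Lawlor neck} is an exact, embedded special Lagrangian cylinder in $\C^2$ asymptotic to two transverse planes through the origin. Spheres $L_1,\dots,L_k$ form an \emph{$A_k$ chain} if, for $i\neq j$, the intersection number $L_i\cdot L_j$ is $1$ when $|i-j|=1$ and $0$ otherwise.

\begin{definition}\label{dfn:pinch}
A flow $L_t$ in a Calabi--Yau surface $X$ has a \emph{neck pinch} at $p\in X$ at time $T$ if there are
\begin{itemize}
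\item a chart $\varphi:U\to V\subseteq\C^2$ with $\varphi(p)=0$, which takes the Calabi--Yau structure of $T_pX$ to the standard one,
\item a number $\delta>0$ and a smooth function $\epsilon:(T-\delta^2,T)\to(0,\delta)$ with $\epsilon(t)\to0$ as $t\nearrow T$,
\end{itemize}
such that $\epsilon(t)^{-1}\varphi(L_t\cap U)$ converges smoothly on compact sets to one fixed Lawlor neck as $t\nearrow T$.
\end{definition}

This is the conclusion of \cite[Theorem 1.1(a)]{LO25}. We read the notation $\epsilon(t)\searrow0$ there as a one-sided limit: monotonicity of $\epsilon$ is not addressed in that proof and is not claimed here. The following is \cite[Theorem 1.4]{LO25}; the stability notions are recalled in \S\ref{ss:stability}.

\begin{theorem}[Decomposition into special Lagrangians]\label{thm:main}
Let $X$ be an ALE or ALF hyperk\"ahler $4$-manifold with a tri-Hamiltonian circle action. Every compact, connected, embedded, circle-invariant, almost calibrated Lagrangian $L\subseteq X$ is the initial value of a continuous family $\{L_t\}_{t\geq0}$ of circle-invariant, almost calibrated Lagrangian integral currents with these properties.
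\begin{itemize}
\item[(a)] Apart from finitely many singular times, all positive, $L_t$ evolves by Lagrangian mean curvature flow.
\item[(b)] Every finite time singularity is a neck pinch.
\item[(c)] As $t\to\infty$, $L_t$ converges uniformly to the union of an $A_k$ chain of embedded special Lagrangian spheres $L_1^\infty,\dots,L_k^\infty$, and converges as a current to $L_1^\infty+\dots+L_k^\infty$.
\item[(d)] If the grading of $L$ is a perfect Morse function, the chain can be numbered so that its phases are non-increasing.
\end{itemize}
Moreover, $k=1$ if $L$ is flow stable, and $k>1$ if $L$ is unstable.
\end{theorem}

The Lagrangians are lifts of graphs $y=u(x,t)$ in a plane, and the flow is a scalar equation for $u$ which degenerates at finitely many points. The proof has three parts.

First, we solve the equation for \emph{Lipschitz} initial data, until the graph hits one of these points (Proposition \ref{prop:arc}). Restarting the flow therefore requires no information about the singularity.

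Second, we show that the grading has a limit at the point which is hit (Proposition \ref{prop:continuity}). If it did not, the maximum principle would force a blow-up of the flow to be a stationary corner. But a corner sweeps out area at a definite rate. Continuity of the grading gives the Lawlor neck and its uniqueness together.

Third, one integration by parts shows that an arc which flows for all time converges to its chord, with no stability or convexity hypothesis (Lemma \ref{lem:chord}).

Several ingredients come from earlier work. The reduction to plane curves and the graphical equation are from \cite{LO24}. The identity \eqref{eq:area} is a local form of the formula for the area of ``pacman disks'' in \cite[\S3.2]{LO25}. Preservation of convexity appears in \cite{LO25}, and comparison arguments for the graphical equation appear in \cite[\S3]{LT}. That sheets of different phases cannot form a singularity goes back to Neves \cite{Neves07}, and is central to \cite{LSS}. Our barrier is the usual squared distance function of mean curvature flow, and flowing Lipschitz graphs by approximation is familiar from \cite{EH}. We re-derive what we need of these. Beyond standard facts about parabolic equations and Lagrangian mean curvature flow, we quote only Whitney's theorem on even functions and, for the last five words of the theorem, the static statement (S) in \S\ref{ss:stability}.

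\section{The Gibbons--Hawking ansatz}

\subsection{The ambient space}

As in \cite[\S2]{LO25}, the manifolds in Theorem \ref{thm:main} are the following. There is a moment map $\mu=(\mu_1,\mu_2,\mu_3):X\to\R^3$, whose fibres are the orbits, and a potential
\[
\phi=m+\sum_{i=1}^N\frac{1}{2|\mu-p_i|},\qquad m\geq0 .
\]
The fibre over $p_i$ is a single point, also called $p_i$. Elsewhere $\mu$ is a circle bundle with a connection $\eta$ satisfying $*d\eta=-d\phi$. After a rotation of $\R^3$, and with $z=x+iy=\mu_1+i\mu_2$, the Calabi--Yau structure is
\[
g=\phi^{-1}\eta^2+\phi\sum_i d\mu_i^2,\qquad
\omega=\eta\wedge d\mu_3+\phi\,dx\wedge dy,\qquad
\Omega=(\eta+i\phi\,d\mu_3)\wedge dz .
\]
Each $p_i$ is the centre of a chart $\varphi:U\to V\subseteq\C^2$, the \emph{Hopf chart}, in which this structure is standard at the origin and $\mu-p_i$ is the Hopf map
\[
\mu_H(z_1,z_2)=\bigl(-iz_1z_2,\ \tfrac12(|z_1|^2-|z_2|^2)\bigr)\in\C\times\R .
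\]

\subsection{Lagrangian submanifolds}

Let $L$ be as in Theorem \ref{thm:main}. Contracting $\omega$ with the generator of the action gives $d\mu_3$, so $\mu_3$ is constant on $L$. After a translation, $L$ is the \emph{lift} $\mu^{-1}(\gamma)$ of a curve $\gamma$ in the plane $P=\{\mu_3=0\}\cong\C$. Let $S$ be the set of those $p_i$ which lie in $P$. If $s$ is Euclidean arc length, then $L$ has area form $\eta\wedge ds$, and $\Omega|_L=\eta\wedge dz$. Thus the grading $\theta$ of $L$ is the tangent angle of $\gamma$, and
\begin{equation}\label{eq:dictionary}
\Area(L)=2\pi\Length(\gamma),\qquad \int_L\Omega=2\pi\int_\gamma dz .
\end{equation}
In particular, straight lines lift to special Lagrangians.

As $L$ is almost calibrated, we can rotate $P$ so that $|\theta|<\pi/2$ on $L$, and so that \emph{the points of $S$ have distinct $x$-coordinates}. (This multiplies $\Omega$ by a unit constant, which does not affect the theorem.) Then $\gamma$ is a graph over an interval $[a,b]$. Since $L$ is closed and embedded, $\gamma$ meets $S$ exactly at its two endpoints. We shall call the graph of any Lipschitz function an \emph{arc} if it meets $S$ exactly at its two endpoints.

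\begin{lemma}\label{lem:smooth}
An arc $y=u(x)$ lifts to a smooth embedded sphere if and only if $u\in C^\infty([a,b])$. The same holds for families.
\end{lemma}

\begin{proof}
Only the endpoints need attention. Place one at $0$, with $x\geq0$ on the arc. If $u$ is smooth then so is $w=u/x$, and
\[
\C\ni\zeta\longmapsto\sqrt{1+iw(|\zeta|^2)}\,(\zeta,i\bar\zeta)
\]
smoothly parametrizes the lift in the Hopf chart. Conversely, parametrize a smooth lift equivariantly by $\zeta$. Then $x$ and $y$ are smooth radial functions of $\zeta$, hence smooth functions of $|\zeta|^2$ by Whitney's theorem \cite{Whitney}. Since $x\geq c|z|\geq c'|\zeta|^2$, the function $x$ is a smooth coordinate on the half-line, and $y$ is a smooth function of $x$.
\end{proof}

\subsection{Stability and flow stability}\label{ss:stability}

We use the circle-invariant notions of \cite{LO24} and \cite[\S2.5]{LO25}, so summands and isotopies are invariant. An isotopy of smooth arcs lifts to a Hamiltonian isotopy, because $H^1(S^2)=0$. If $\gamma_1$ ends at $q\in S$ and $\gamma_2$ starts there, the graded connect sums $L_1\#L_2$ and $L_2\#L_1$ of their lifts are obtained by pushing $\gamma_1\cup\gamma_2$ off $q$, leaving $q$ on the right or on the left respectively. Write $\bar\theta_i=\arg\int_{L_i}\Omega$. By \eqref{eq:dictionary} this is the angle of the chord of $\gamma_i$.

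\begin{definition}
$L$ is \emph{unstable} if it is Hamiltonian isotopic to some $L_1\#L_2$ with $\bar\theta_1\geq\bar\theta_2$, where the $L_i$ are compact and their gradings vary by less than $2\pi$. It is \emph{flow stable} if it is not Hamiltonian isotopic to any $L_1\#L_2$, with the $L_i$ compact and almost calibrated, for which
\begin{equation}\label{eq:flowunstable}
\bar\theta_1,\bar\theta_2\in\bigl(\inf_L\theta,\sup_L\theta\bigr)
\quad\text{and}\quad
\Area(L)\geq\Bigl|\int_{L_1}\Omega\Bigr|+\Bigl|\int_{L_2}\Omega\Bigr| .
\end{equation}
\end{definition}

We quote one direction of the circle-invariant Thomas conjecture, which is the first main theorem of \cite{LO24}.
\begin{itemize}
\item[(S)] If $L$ is Hamiltonian isotopic to a special Lagrangian through invariant Lagrangians, then $L$ is not unstable.
\end{itemize}
This fact is topological and does not involve the flow. For almost calibrated summands it can be seen at once: along the curve of $L_1\#L_2$ the function $\arg(z-q)$ changes by $\bar\theta_2-\bar\theta_1-\pi$, this change is an isotopy invariant, and it exceeds $-\pi$ for a segment which misses $q$. The other order is symmetric.

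\section{Lagrangian mean curvature flow and the flow of graphs}

\subsection{The equation}

The mean curvature of a graded Lagrangian is $J\nabla\theta$. For a lift $\mu^{-1}(\gamma)$ this projects to $i\phi^{-1}\theta_s\gamma_s$, since $z$ is holomorphic and $g$ restricts to $\phi|dz|^2$ on horizontal vectors over $P$. So the lifts of the graphs $\gamma_t=\{y=u(x,t)\}$ move by mean curvature exactly when
\begin{equation}\label{eq:flow}
\phi(x,u)\,u_t=\theta_x,\qquad\theta=\arctan u_x .
\end{equation}
Differentiating, $v=u_x$ and $\theta$ satisfy
\begin{equation}\label{eq:v}
v_t=\Bigl(\frac{v_x}{\phi\,(1+v^2)}\Bigr)_x,\qquad
\cL\theta=0,\quad\text{where}\quad\cL f=f_t-\cos^2\theta\,(\phi^{-1}f_x)_x .
\end{equation}
Here $\phi$ is evaluated along the graph. We also consider \eqref{eq:flow} with $\phi$ replaced by another positive weight $\psi$. We use the weak and strong maximum principles and three classical facts; see \cite[Chapters III--VI]{LSU} and \cite{Lieberman}.

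\begin{itemize}
\item[(F1)] \emph{Dirichlet problem.} Let $\psi$ be smooth on all of $P$, and let $u_0$ be smooth on $[a,b]$ and affine near $a$ and $b$. Then \eqref{eq:flow} has a smooth solution for all $t\geq0$ with initial value $u_0$ and fixed endpoints. The values of $u_x$ remain in the range of $u_0'$, and concavity and convexity are preserved. (The last two claims are the maximum principle for $v$, which has $v_x=0$ at the ends, and for $u_t$, which vanishes there.)
\item[(F2)] \emph{Interior estimates.} Let $u$ be a smooth solution of \eqref{eq:flow} on $(x_1,x_2)\times(t_1,t_2]$. Bounds for $u_x$, and for $1/\psi$, $\psi$ and the derivatives of $\psi$ along the graph, give bounds for all derivatives of $u$ on compact subsets.
\item[(F3)] \emph{De Giorgi--Nash and Schauder.} A bounded weak solution of $v_t=\Div(B\nabla v)$, with $B$ pinched between positive constants, is locally $C^{0,\beta}$ for some $\beta\in(0,1)$. If $B$ is locally $C^{j,\beta}$, then $v$ is locally $C^{j+1,\beta}$. These are parabolic H\"older spaces.
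\end{itemize}

\subsection{Evolution of area}

Integrating \eqref{eq:flow}, with weight $\psi$, over a rectangle gives
\begin{equation}\label{eq:area}
\int_{x_1}^{x_2}\!\int_{u(x,t_1)}^{u(x,t_2)}\psi\,dy\,dx=\int_{t_1}^{t_2}\bigl(\theta(x_2,t)-\theta(x_1,t)\bigr)\,dt .
\end{equation}
This controls how fast a graph can move.

\begin{lemma}\label{lem:modulus}
Let $u$ solve \eqref{eq:flow} with weight $\psi$ and fixed endpoints, and let $|u_x|\leq K$, where $K\geq1$. Put $h=|u(x_0,t_2)-u(x_0,t_1)|$, and let $D$ be the disk of radius $h$ about either of the points $(x_0,u(x_0,t_i))$. Then
\[
h^2\inf_D\psi\leq8\pi K|t_2-t_1| .
\]
\end{lemma}

\begin{proof}
Suppose $h>0$. The graphs at times $t_1,t_2$ have the same endpoints, so $I=[x_0,x_0+h/(4K)]$ lies in $(a,b)$. Over $I$ each graph varies by at most $h/4$. Hence they do not cross, and the region between them contains a rectangle of area $h^2/(8K)$ inside $D$. Apply \eqref{eq:area} over $I$; its right-hand side is at most $\pi|t_2-t_1|$ in absolute value.
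\end{proof}

\subsection{The flow of one arc}

\begin{proposition}\label{prop:arc}
Let the graph of a Lipschitz function $u_0$ on $[a,b]$ be an arc. There are $T\in(0,\infty]$ and a continuous function $u(x,t)$, defined for all finite $t\in[0,T]$, with initial value $u_0$ and fixed endpoints, such that:
\begin{itemize}
\item[(i)] the graphs $\gamma_t$ are arcs for $t<T$, and $u$ is a smooth solution of \eqref{eq:flow} on $[a,b]\times(0,T)$, smooth also at $t=0$ if $u_0$ is smooth;
\item[(ii)] $\inf u_0'\leq u_x\leq\sup u_0'$, and $u(\cdot,t)$ is concave or convex if $u_0$ is;
\item[(iii)] if $T<\infty$, then $\gamma_T$ contains a point of $S$ other than its endpoints, and $u$ is smooth up to time $T$ wherever $(x,u(x,T))\notin S$.
\end{itemize}
\end{proposition}

By Lemma \ref{lem:smooth}, the lifts for $0<t<T$ are a smooth family of embedded spheres. They move by mean curvature away from the two fixed points, and so everywhere by continuity.

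\begin{proof}
\emph{Construction.} Choose smooth weights $\phi_n\geq\min(\phi,1)$ on $P$ which equal $\phi$ where $\phi\leq n$. Approximate $u_0$ uniformly by inscribing polygons and rounding their corners. This keeps the endpoints, the bounds on the slope, and any concavity or convexity. Let $u_n$ be the corresponding solutions from (F1) with weights $\phi_n$. They are uniformly Lipschitz in $x$, and uniformly $\frac12$-H\"older in $t$ by Lemma \ref{lem:modulus}. So a subsequence converges locally uniformly on $[a,b]\times[0,\infty)$ to a function $u$ satisfying (ii). By (F2), $u$ is a smooth solution of \eqref{eq:flow} wherever $t>0$ and $(x,u)\notin S$. Let $T$ be the first time at which its graph meets $S$ over $(a,b)$, or $\infty$ if there is none. Then $T>0$ because $S$ is finite, and (iii) holds.

\emph{Smoothness at the endpoints.} Place an endpoint at $0$, with $x\geq0$ on the arc. Near it, $\phi=1/(2|z|)+\phi_0$ with $\phi_0\geq0$ smooth. Put $x=|\zeta|^2$ with $\zeta\in\R^2$, and view $v=u_x$ and $w=u/x$ as bounded radial functions of $\zeta$. For radial functions $\Div(B\nabla v)=(4xBv_x)_x$, so for $\zeta\neq0$ equation \eqref{eq:v} reads
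\begin{equation}\label{eq:radial}
v_t=\Div(B\nabla v),\qquad
\frac1B=(1+v^2)\Bigl(\frac{2}{\sqrt{1+w^2}}+4x\,\phi_0(x,xw)\Bigr).
\end{equation}
This is uniformly parabolic, and it holds weakly across $\zeta=0$. Indeed, take logarithmic cutoffs $\chi_n(\zeta)$ vanishing near $0$, with $\chi_n\to1$ elsewhere and $\int|\nabla\chi_n|^2\to0$, and let $f$ be a test function. Testing \eqref{eq:radial} against $v\chi_n^2f^2$ shows that $\nabla v\in L^2_{\rm loc}$ across $\zeta=0$. Testing against $\chi_nf$ then gives the weak equation.

By (F3), $v$ is H\"older continuous for $0<t<T$. Since
\[
w(\zeta,t)=\int_0^1v(\sqrt{\sigma}\,\zeta,t)\,d\sigma ,
\]
$w$ lies in every parabolic H\"older space that $v$ does, and so does $B$. By (F3) and induction, $v$ is smooth in $(\zeta,t)$. By Whitney's theorem $v$, and hence $u$, is smooth in $(x,t)$ up to $x=0$.

\emph{Smoothness at $t=0$.} If $u_0$ is smooth, its lift has a classical short-time mean curvature flow. This is invariant by uniqueness and Lagrangian by \cite{Smoczyk}, so it is the lift of a solution $\tilde u$ which is smooth on some $[a,b]\times[0,\tau]$. The function $\phi^{-1}$ is Lipschitz, since $|\nabla\phi|\leq2\phi^2$. At a positive spatial maximum of $f=\pm(u-\tilde u)$, equation \eqref{eq:flow} therefore gives
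\[
f_t\leq\bigl|\phi^{-1}(x,u)-\phi^{-1}(x,\tilde u)\bigr|\,|\tilde u_{xx}|\leq Cf .
\]
Hence $u=\tilde u$ for small $t$.
\end{proof}

\section{Finite time singularities}

In this section $u$ is given by Proposition \ref{prop:arc}, with $|u_x|\leq K$ and $T<\infty$, and $p\in S$ is an interior point of $\gamma_T$. We translate space and time so that $p=0$ and $T=0$. Thus $u(0,0)=0$, and $u(0,t)\neq0$ for $t<0$.

\subsection{Blow-ups}

\begin{lemma}\label{lem:blowup}
Let $\lambda_n>0$ and $t_n\leq0$ tend to zero, with $|u(0,t_n)|\leq\lambda_n$. A subsequence of
\[
u_n(x,t)=\lambda_n^{-1}u(\lambda_nx,\,t_n+\lambda_nt)
\]
converges locally uniformly on $\R\times(-\infty,0]$ to a function $\hat u$. On the relatively open set
\[
G=\{(x,t):(x,\hat u(x,t))\neq0\}\supseteq\{x\neq0\}
\]
the convergence is smooth, and $\hat u$ solves \eqref{eq:flow} with weight $1/(2|z|)$.
\end{lemma}

\begin{proof}
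The function $u_n$ solves \eqref{eq:flow} with weight $\psi_n(z)=\lambda_n\phi(\lambda_nz)$. This is at least $1/(2|z|)$, and converges to it smoothly away from $0$. Lemma \ref{lem:modulus} gives
\[
h^2\leq16\pi K(r+h)|s_2-s_1|,\qquad h=|u_n(x,s_2)-u_n(x,s_1)|,\quad r=|(x,u_n(x,s_2))| ,
\]
for $s_1,s_2<0$, and by continuity for $s_1,s_2\leq0$. As $|u_n(0,0)|\leq1$ and $|\partial_xu_n|\leq K$, the $u_n$ are locally bounded and equicontinuous. Now use Arzel\`a--Ascoli and (F2).
\end{proof}

\subsection{Continuity of the grading}

\begin{proposition}\label{prop:continuity}
The grading $\theta(x,t)$ has a limit $\theta_*$ as $(x,t)\to(0,0)$ with $t<0$.
\end{proposition}

\begin{proof}
Let $\theta^+$ and $\theta^-$ be the upper and lower limits. Take a blow-up $u_n\to\hat u$ with $t_n=0$, and let $\theta_n$ and $\hat\theta$ be the corresponding gradings. On bounded subsets of $\{t<0\}$ we have $\theta^--o(1)\leq\theta_n\leq\theta^++o(1)$ uniformly as $n\to\infty$. So $\theta^-\leq\hat\theta\leq\theta^+$ on $G$.

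\emph{Step 1: a barrier.} Let $r=\sqrt{x^2+u^2}$, which is smooth for $t<0$. Along the graph, $\phi^{-1}=2r+O(r^2)$ and $(\phi^{-1})_x=2r_x+O(r)$. From $rr_t=uu_t$ and $rr_{xx}=1+u_x^2-r_x^2+uu_{xx}$ we find
\begin{equation}\label{eq:barrier}
\cL r=-\cos^2\theta\,\Bigl(\frac{1+u_x^2-r_x^2}{\phi\,r}+(\phi^{-1})_x\,r_x\Bigr)=-2+O(r).
\end{equation}
Define $r_n$ and $\cL_n$ in the same way from $u_n$ and $\psi_n$, and $\hat r$ from $\hat u$. Then $(\cL_nr_n)(x,t)=(\cL r)(\lambda_nx,\lambda_nt)$. Hence, for large $n$,
\[
\cL_n(r_n+t)\leq0\quad\text{on }Q=[-1,1]\times[-1,0).
\]

\emph{Step 2: $\hat\theta$ attains the value $\theta^+$ in $G$.} Suppose that $\hat\theta<\theta^+$ on $G$. Let $\Gamma$ be the union of the bottom and the two sides of $\overline Q$, and let
\[
\Gamma'=\Gamma\cap\{\hat r+t+\tfrac12\geq0\}.
\]
On $\Gamma$ the function $\hat r$ can vanish only at $(0,-1)$, so $\Gamma'$ is a compact subset of $G$. Thus there is $c>0$ with $\hat\theta+c(\hat r+t+\frac12)\leq\theta^+$ on $\Gamma'$. It follows that
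\begin{equation}\label{eq:comparison}
\theta_n+c\,(r_n+t+\tfrac12)\leq\theta^++o(1)
\end{equation}
uniformly on $\Gamma\cap Q$. On $\Gamma'$ this holds by smooth convergence. Off $\Gamma'$ it holds because $\theta_n\leq\theta^++o(1)$ and $r_n+t+\frac12\leq o(1)$.

The left-hand side of \eqref{eq:comparison} is a subsolution for $\cL_n$, so \eqref{eq:comparison} holds throughout $Q$. Fix $n$ and take the upper limit as $(x,t)\to(0,0)$. We get $\theta^++c/2\leq\theta^++o(1)$, which is false for large $n$.

\emph{Step 3: there is no corner.} The function $\hat\theta$ satisfies \eqref{eq:v} on $G$ and attains its maximum $\theta^+$ there. By the strong maximum principle, for some $\tau<0$ it equals $\theta^+$ on at least one of the quadrants
\[
\{x>0,\ t\leq\tau\},\qquad\{x<0,\ t\leq\tau\}.
\]
The same argument applied to $-\theta$ shows, after decreasing $\tau$, that $\hat\theta=\theta^-$ on at least one of them. If these are the same quadrant, we are done.

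Otherwise $\hat\theta$ is constant on each quadrant, so $\hat u_t=0$ on both, and $\hat u(\cdot,\tau-1)=\hat u(\cdot,\tau)$. Apply \eqref{eq:area} to $u_n$ on $[-1,1]\times[\tau-1,\tau]$. The right-hand side tends to $\pm(\theta^+-\theta^-)$. The left-hand side tends to zero, because the two graphs have the same uniform limit, while $\psi_n\leq C/|z|$ on bounded sets and $1/|z|$ is locally integrable in the plane. So $\theta^+=\theta^-$ in this case too.
\end{proof}

\subsection{Neck pinches}

\begin{theorem}\label{thm:pinch}
The lifts $L_t=\mu^{-1}(\gamma_t)$ have a neck pinch at $p$ at time $T$.
\end{theorem}

\begin{proof}
Put $d(t)=|u(0,t)|$. This is smooth and positive for $t<0$, and tends to zero. Let $\sigma=\pm1$ be the sign of $u(0,t)$.

For any $t_n\nearrow0$, apply Lemma \ref{lem:blowup} with $\lambda_n=d(t_n)$. We have $u_n(0,0)=\sigma$, and $\partial_xu_n\to\tan\theta_*$ locally uniformly by Proposition \ref{prop:continuity}. So the graph of $\hat u(\cdot,0)$ is the line
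\[
\hat\gamma=\{y=\sigma+x\tan\theta_*\}.
\]
This line misses the origin, so the convergence to it is smooth on compact sets. It does not depend on the sequence, so $d(t)^{-1}\gamma_t\to\hat\gamma$ as $t\nearrow0$.

Set $\epsilon=\sqrt d$ and let $\varphi:U\to V$ be the Hopf chart at $p$. The map $\mu_H$ is homogeneous of degree two, proper, and a submersion away from $0$. Hence
\[
\epsilon(t)^{-1}\varphi(L_t\cap U)=\mu_H^{-1}\bigl(d(t)^{-1}\gamma_t\bigr)\cap\epsilon(t)^{-1}V\longrightarrow\mu_H^{-1}(\hat\gamma)
\]
smoothly on compact sets. The limit is an embedded special Lagrangian cylinder. It is asymptotic to the lifts of the two rays from $0$ parallel to $\hat\gamma$, which are transverse planes. It is exact, since the Liouville form integrates over an orbit to a multiple of $\mu_3=0$. So it is a Lawlor neck.

It remains to see that $\epsilon<\delta$ on $(-\delta^2,0)$ for small $\delta$. Any blow-up with $t_n=0$ has constant grading $\theta_*$, so it is stationary and $\hat u(0,-1)=\hat u(0,0)=0$. This says that $d(t)=o(|t|)$, which suffices.
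\end{proof}

\section{Flow through singularities and long-time behaviour}

We now prove Theorem \ref{thm:main}. Let $L$ be the lift of the arc $\gamma_0=\{y=u_0(x)\}$ from $p_-$ to $p_+$.

\subsection{Flow of piecewise smooth curves}

Evolve $\gamma_0$ by Proposition \ref{prop:arc}. Whenever an evolving arc reaches new points of $S$, cut it at those points. The pieces are arcs, and we evolve each of them by Proposition \ref{prop:arc} again. A point of $S$ at which a cut is made remains an endpoint for ever, so there are at most $|S|-2$ cuts. We obtain a continuous function $u$ on $[a,b]\times[0,\infty)$ with $\inf u_0'\leq u_x\leq\sup u_0'$.

The lifts $L_t$ of its graphs are invariant Lagrangian integral cycles. They are almost calibrated, since their gradings lie in the range of the grading of $L$. Except at the times of the cuts, $L_t$ is a union of smooth spheres moving by mean curvature, which is (a). The arcs lie over intervals with disjoint interiors, so only one of them comes near a point which is about to be cut. Thus Theorem \ref{thm:pinch} gives (b).

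Next consider two Lipschitz graphs $f_1,f_2$ from $p_-$ to $p_+$, in a fixed bounded region. The vertical segment from $(x,f_1(x))$ to $(x,f_2(x))$ has horizontal lifts of length
\begin{equation}\label{eq:distance}
\Bigl|\int_{f_1(x)}^{f_2(x)}\phi^{1/2}\,dy\Bigr|\leq C\sup|f_1-f_2|^{1/2}.
\end{equation}
This bounds the Hausdorff distance between the lifts of the graphs. The difference of these lifts is the boundary of the lift of the oriented region between the graphs, whose volume is $2\pi\iint\phi^{1/2}\,dx\,dy$. So \eqref{eq:distance} also bounds their distance in the flat norm, up to a constant. In particular, $L_t$ is a continuous family of currents.

\subsection{Convergence}

\begin{lemma}\label{lem:chord}
If $T=\infty$ in Proposition \ref{prop:arc}, then $u(\cdot,t)$ converges uniformly to the affine function $\ell$ with the same boundary values.
\end{lemma}

\begin{proof}
Since $\phi$ is locally integrable on $P$, the quantity
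\[
E(t)=\int_a^b\!\int_{\ell(x)}^{u(x,t)}\bigl(y-\ell(x)\bigr)\,\phi\,dy\,dx\geq0
\]
is finite. By \eqref{eq:flow} and the bound on $u_x$, for $t>0$ we have
\[
E'=\int_a^b(u-\ell)\,\theta_x\,dx
=-\int_a^b(u_x-\ell')(\arctan u_x-\arctan\ell')\,dx
\leq-c\,\sup_x|u-\ell|^2
\]
with $c>0$ independent of $t$. So $\sup_x|u-\ell|^2$ is integrable in time. It is non-increasing by the maximum principle, and therefore tends to zero.
\end{proof}

After the last cut, Lemma \ref{lem:chord} applies to every arc. Hence $u(\cdot,t)$ converges uniformly to a piecewise affine function $u_\infty$ whose corners lie in $S$. Divide its graph at \emph{every} point of $S$ on it, to get segments $\ell_1,\dots,\ell_k$ from left to right. Their lifts $L_j^\infty$ are embedded special Lagrangian spheres.

Non-consecutive spheres are disjoint. Consecutive ones meet at a single point, where in the Hopf chart they are transverse planes. If the two segments have equal slope, these planes are complex lines for a common hyperk\"ahler rotation, so they intersect positively. The sign is unchanged as the slopes vary, since the planes stay transverse. Thus the $L_j^\infty$ form an $A_k$ chain, and \eqref{eq:distance} gives both kinds of convergence in (c).

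For (d), an invariant Morse function on $L$ has no critical circle. So $\theta_x$ does not vanish on $(a,b)$, and $u_0$ is concave or convex. Suppose it is concave. By Proposition \ref{prop:arc}(ii), each arc stays concave, and its slopes stay within the range they had when it was cut off. Those ranges decrease from left to right, so $u(\cdot,t)$ is concave on all of $[a,b]$ for all $t$. Hence $u_\infty$ is concave, and the phases of $L_1^\infty,\dots,L_k^\infty$ are non-increasing. If $u_0$ is convex, argue in the same way and number the chain from right to left.

\subsection{Stable and unstable curves}

It remains to prove the last sentence of Theorem \ref{thm:main}. Let $T_1$ be the time of the first cut, with $T_1=\infty$ if there is none. Write $q=(x_q,y_q)$ for points of $S$ with $a<x_q<b$.

\emph{Suppose that $k=1$.} Then no cut is made, and the chord $\ell$ of $\gamma_0$ contains no such $q$. The function $u(x_q,t)-y_q$ never vanishes and has non-zero limit $\ell(x_q)-y_q$. So $u_0$ and $\ell$ pass on the same side of every $q$, and $(1-s)u_0+s\ell$ is an isotopy of smooth arcs. Thus $L$ is Hamiltonian isotopic to a special Lagrangian, and by (S) it is not unstable.

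\emph{Suppose that $k>1$.} Then there is a point $q$ such that
\[
z_t=(x_q,u(x_q,t))\to q\quad\text{as }t\nearrow T_1 .
\]
Add to $u_0$ a bump function supported near $x_q$ so that the graph passes through $q$. Since the points of $S$ have distinct $x$-coordinates, the new graph consists of two smooth arcs, from $p_-$ to $q$ and from $q$ to $p_+$. Their lifts $L_1,L_2$ are almost calibrated. Scaling the bump down to zero shows that $L$ is Hamiltonian isotopic to $L_1\#L_2$ or to $L_2\#L_1$. We check the conditions \eqref{eq:flowunstable}, which are symmetric in $L_1$ and $L_2$.

Area decreases along the smooth flow on $[0,T_1)$, so
\[
\Area(L)\geq2\pi\Length(\gamma_t)\geq2\pi\bigl(|z_t-p_-|+|p_+-z_t|\bigr).
\]
Letting $t\nearrow T_1$ and using \eqref{eq:dictionary} gives the second condition.

The grading of $L$ is not constant, since otherwise the flow would be stationary and $k=1$. It evolves by the heat equation on the closed connected surfaces $L_t$. Fix $\tau\in(0,T_1)$. By the strong maximum principle, for $\tau\leq t<T_1$ the grading takes values in a fixed compact interval $I\subset(\inf_L\theta,\sup_L\theta)$. By the mean value theorem, the chords from $p_-$ to $z_t$ and from $z_t$ to $p_+$ have angles in $I$. In the limit $\bar\theta_1,\bar\theta_2\in I$, which is the first condition. So $L$ is not flow stable.

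This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
If a point $q\in S$ lies strictly between $\gamma_0$ and its chord, then $T_1<\infty$. Otherwise Lemma \ref{lem:chord} would force $u(x_q,t)-y_q$ to change sign without vanishing. This recovers the compact examples of finite time neck pinches in \cite{LO25}, without barrier curves.
\end{remark}

\end{document}
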